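\documentclass[11pt]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}

\newcommand\define[1]{{\em #1}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\Aa{{\mathbb A}}
\newcommand\Cc{{\mathcal C}}
\newcommand\Kk{{\mathcal K}}
\newcommand\Mm{{\mathcal M}}
\newcommand\Ss{{\mathcal S}}
\newcommand\Uu{{\mathcal U}}
\newcommand\FF{{\mathbf F}}
\newcommand\one{{\mathbf 1}}
\newcommand\h{{\mathbf h}}
\newcommand\C{{\mathrm C}^{\bullet}}
\newcommand\ft{{\mathfrak t}}
\newcommand\fd{{\mathfrak d}}
\newcommand\ff{{\mathfrak f}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fu{{\mathfrak u}}
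\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}

\title[Frobenius structures on mixed Hodge cochains]{Mixed Hodge cochains admit a properadic homotopy Frobenius algebra structure except on hyperbolic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cohomology of a connected smooth projective complex variety $X$ is a commutative Frobenius algebra, and its cochains are a commutative algebra in the derived category of mixed Hodge structures. We determine when these two structures can be combined into a homotopy Frobenius algebra. At the level of dioperads they always can. At the level of properads they can if and only if $X$ is not a curve of genus at least two. No locality condition is imposed, and the fundamental group is arbitrary. The obstruction for curves comes from $\zeta(3)$. Its $\ell$-adic counterpart shows that the \'etale cochains of such a curve over a number field have no Galois-equivariant properadic homotopy Frobenius structure.
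\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e duality makes the cohomology of a closed oriented manifold into a commutative Frobenius algebra, and one would like to find this structure, up to coherent homotopy, on cochains. The coherences may be indexed by trees, which is the \define{dioperadic} version of the problem, or by all connected graphs, which is the \define{properadic} version. In either case one has to say which cochain-level structures deserve to be called geometric.

Johnson-Freyd \cite{JF} proposed \define{quasilocality} as the criterion. He proved that on the real line a quasilocal dioperadic structure exists and a quasilocal properadic one does not: there is a two-loop obstruction, equal to $-\frac1{12}$. The same happens on the circle \cite{JF2}. In the positive direction, Lambrechts and Stanley \cite{LS1} found strict models for simply connected manifolds, with no naturality, and Naef and Willwacher \cite{NW1} recently constructed properadic structures on parallelized manifolds of dimension at least two, naturally in framed open embeddings.

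For a smooth projective complex variety $X$ there is a criterion that involves no choice of cochain model: the operations should respect Hodge theory. If Hodge structures are ignored there is nothing to prove, since $X$ is formal \cite{DGMS} and its cohomology serves as a strict model. But formality is generally incompatible with Hodge structures \cite{CCM,Mag}. The cochains $\C(X)$, as a commutative algebra in the derived category of mixed Hodge structures, know the periods of iterated integrals on $X$, and the cohomology does not.

This paper solves the resulting lifting problem for every connected $X$. A dioperadic homotopy Frobenius structure on $\C(X)$ always exists. \emph{A properadic one exists if and only if $X$ is not a curve of genus at least two.} So the failure found in \cite{JF} in real dimension one has a counterpart in complex dimension one, which needs no locality hypothesis, and it has none in higher complex dimension. The role of $-\frac1{12}=\zeta(-1)$ is taken by $\zeta(3)$. The negative half of the theorem also holds with Galois representations in place of Hodge structures.

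Here is why. The obstructions to passing from trees to graphs lie in a complex of graphs whose legs are decorated by $H^\bullet(X)$. When $\dim X\geq2$, those with two or more loops vanish for degree reasons. The one-loop obstruction is a trace, and it vanishes because the diagonal class of $X\times X$ is supported on the diagonal. When $X$ is a curve, a properadic structure would produce a second Hodge structure on the three-strand pure braid group of $X$, one which is split on the braids supported in a small disk. In genus at least two the braid group is too rigid to allow this.

\subsection{Outline}
Section~\ref{s.hodge} describes the operations on cochains that respect Hodge theory. Section~\ref{s.operads} defines homotopy Frobenius structures and shows how to build them from cocycles on a graph complex, which is studied in Section~\ref{s.graphs}. Section~\ref{s.braids} proves the rigidity statement for braids. The main results are in Section~\ref{s.main}. Theorem~\ref{t.di} constructs dioperadic structures, Theorem~\ref{t.pr} constructs properadic ones, and Theorem~\ref{t.no} rules out properadic structures on curves of genus at least two.

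\subsection{Acknowledgements}
Several ideas are borrowed. Theorem~\ref{t.di} is a quick consequence of work of Hamilton and Lazarev \cite{HL}. Filtering graphs by their cores to obtain higher Hochschild complexes follows Turchin and Willwacher \cite{TW}, and the ensuing degree count is of the kind used in \cite{CW,Id}. Naef and Willwacher \cite{NW1} use the configuration space model of \cite{Kriz,LS2} as a universal construction on Frobenius algebras, and we do too. Section~\ref{s.braids} is a version of the injectivity theorems of Ihara and Kaneko \cite{IK} and Takao \cite{Tak}. The closest precedent for Theorem~\ref{t.no} is the appearance of Galois elements in the cokernel of the Johnson homomorphism (see \cite{Tak}), together with the graph-complex description of that cokernel in large genus \cite{NW2}.

\subsection{Conventions}
The coefficient field $k$ is $\QQ$ or $\RR$, except in the Galois case of Theorem~\ref{t.no}, where it is $\QQ_\ell$. Differentials raise degree, $[1]$ lowers degree by one, and signs follow the Koszul rule. Throughout, $X$ is connected, smooth and projective of dimension $n$. We reserve the word \define{genus} for curves, and speak of the \define{loop order} of a graph. Our references for properads are \cite{Val,MV}, and for modular operads \cite{GK}.

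\section{Mixed Hodge operations}\label{s.hodge}

Let $\Cc$ be the bounded derived category of graded-polarizable mixed Hodge structures over $k$, regarded as a symmetric monoidal $\infty$-category with unit $\one$. Saito's six operations on mixed Hodge modules lift to symmetric monoidal $\infty$-categories \cite{Tub}. So every complex variety $p:Y\to\mathrm{pt}$ has a commutative algebra of \define{cochains} $\C(Y)=p_*\one$ in $\Cc$. For $k=\RR$ we extend scalars from $\QQ$.

We will use a small model of $\Cc$. The Tannakian group of mixed Hodge structures, for the fiber functor $\gr^W$, is a semidirect product $\Uu\rtimes\Ss$. The representations of $\Ss$ are the sums of polarizable pure Hodge structures, and they are semisimple. The group $\Uu$ is prounipotent. Write $\fu$ for its Lie algebra and set
$$V=H^1(\fu),\qquad E=k\oplus V[-1].$$
We make $E$ an $\Ss$-equivariant commutative algebra with $V\cdot V=0$ and zero differential.

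\begin{lemma}\label{l.model}
As a symmetric monoidal $\infty$-category, $\Cc$ is equivalent to the category of $\Ss$-equivariant dg $E$-modules generated under shifts and cones by the modules $P\otimes E$ with $P$ pure. Under this equivalence $\gr^W$ becomes reduction modulo $V$.
\end{lemma}

\begin{proof}
For pure $P$ and $P'$ we have $\Ext^i(P,P')=\Hom_\Ss(P,P'\otimes H^i(\fu))$, and this vanishes for $i\geq2$ \cite{Bei}. Hence $H^i(\fu)=0$ for $i\geq2$. Divide the Chevalley--Eilenberg algebra $C^\bullet(\fu)$ by its part of degree $\geq2$ and by an $\Ss$-stable complement to $V$ in degree $1$. This gives a quasiisomorphism of algebras $C^\bullet(\fu)\to E$. The functor $M\mapsto C^\bullet(\fu;M)\otimes_{C^\bullet(\fu)}E$ is exact and symmetric monoidal. It is fully faithful on shifts of pure objects, and these generate $\Cc$.
\end{proof}

Put $H=\bigoplus_iH^i(X)[-i]$ and $L=k(-n)[-2n]$. Since $\Ext^2$ vanishes, the underlying object of $\C(X)$ is $H\otimes E$. The nontrivial extensions in the Hodge theory of $X$ therefore all lie in its multiplication.

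\begin{definition}
The complex of \define{mixed Hodge operations} on $X$ with $p$ inputs, $q$ outputs and \define{twist} $\nu$ is
$$\Hdg(p,q)_\nu=\Hom_\Ss\bigl(H^{\otimes p}\otimes L^{\nu},\,H^{\otimes q}\otimes E\bigr).$$
\end{definition}

By Lemma~\ref{l.model} this computes the derived maps $\C(X)^{\otimes p}\otimes L^\nu\to\C(X)^{\otimes q}$. These complexes form a properad with zero differential, in which the operations valued in $V$ are a square-zero ideal.

\begin{lemma}\label{l.pure}
The reduction of $\Hdg$ modulo $V$ is concentrated in degree $0$.
\end{lemma}

\begin{proof}
In $H$ and in $L$ weight equals degree, and $\Ss$-equivariant maps preserve weight.
\end{proof}

\section{Dioperads, properads, and modular operads}\label{s.operads}

As in \cite{JF}, our Frobenius algebras need not have a unit or a counit.

\begin{definition}
The properad $\Frob$ has one basis element for each triple $(p,q,h)\neq(1,1,0)$ with $p,q\geq1$ and $h\geq0$. It has $p$ inputs, $q$ outputs, loop order $h$ and twist $q-1+h$. The symmetric groups act trivially, and a composite of basis elements is the basis element whose twist is the sum of their twists. The dioperad $\Frob$ is the part of loop order $0$. We write $\h^{\mathrm{pr}}\Frob$ and $\h^{\mathrm{di}}\Frob$ for the bar-cobar resolutions.
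\end{definition}

Thus $\Frob$ is generated by a multiplication $\mu:A\otimes A\to A$ and a comultiplication $\Delta:A\otimes L\to A\otimes A$. It acts on $H$ by the cup product and the Gysin map of the diagonal. The twist-$0$ part of either resolution is a cofibrant resolution of the nonunital commutative operad.

\begin{definition}\label{d.lift}
A \define{properadic lift} of Poincar\'e duality to $\C(X)$ is a twist-preserving homomorphism $\h^{\mathrm{pr}}\Frob\to\Hdg$ with two properties. Modulo $V$ it is the action of $\Frob$ on $H$ just described. Its underlying commutative algebra is equivalent to $\C(X)$, by an equivalence inducing the identity on $H$. A \define{dioperadic lift} is defined in the same way using $\h^{\mathrm{di}}\Frob$.
\end{definition}

To disprove existence we will use only the following consequence. Let $\FF$ be the $k$-linear symmetric monoidal category with objects $A^{\otimes p}\otimes L^\nu$, for $p\geq0$ and $\nu\in\ZZ$, whose morphisms are the elements of the appropriate twist in the prop generated by $\Frob$.

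\begin{lemma}\label{l.functor}
A properadic lift determines a $k$-linear symmetric monoidal functor $\Phi:\FF\to\Cc$ of $\infty$-categories. It sends $L$ to $L$, sends the nonunital commutative algebra $A$ to $\C(X)$, and induces the usual Frobenius structure on cohomology.
\end{lemma}

\begin{proof}
Define a dg category $\h\FF$ in the same way from $\h^{\mathrm{pr}}\Frob$. The lift is a symmetric monoidal dg functor from $\h\FF$ to $E$-modules. Passing from a properad to its prop preserves quasiisomorphisms, by the K\"unneth formula, so $\h\FF\to\FF$ is an equivalence.
\end{proof}

To prove existence it is easier to forget the difference between inputs and outputs. Let $\Mm$ be the modular operad with $\Mm((h,r))=k$ whenever $2h+r\geq3$, and with all compositions equal to $1$. The diagonal class $L\to H\otimes H$ makes
$$\Hdg((h,r))=\Hom_\Ss\bigl(H^{\otimes r}\otimes L^{h-1},E\bigr)$$
into a modular operad. There is a homomorphism $m_0$ from $\Mm$ to it, given by the functionals $\int_Xa_1\cdots a_r\,e^h$, where $e=\mu\Delta(1)$.

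A \define{stable graph} is a connected graph with legs, together with a label $\gamma(v)\geq0$ on each vertex, such that $2\gamma(v)+\operatorname{valence}(v)\geq3$. Legs are not counted as edges. The loop order is $h=b_1+\sum_v\gamma(v)$. Contracting an edge adds the labels of its ends, or raises the label by one if the edge is a loop.

The double Feynman transform $\h\Mm$ is the free modular operad on the stable graphs, each edge being an odd factor of degree $-1$. Its differential contracts an edge or cuts an edge. The map $\h\Mm\to\Mm$ that kills all graphs having an edge is a surjective quasiisomorphism \cite[Theorem~5.4]{GK}.

\begin{definition}
The \define{graph complex} $\Kk$ is spanned by the stable graphs $G$ with legs decorated by elements $a_i\in H$, modulo isomorphism, where a graph of loop order $h$ is tensored with $L^{h-1}$. Such an element has degree
\begin{equation}\label{e.degree}
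\sum_i\deg a_i-\#\{\text{edges of }G\}+2n(h-1).
\end{equation}
The differential $\partial$ is the signed sum of all moves of three kinds:
\begin{enumerate}
\item contract an edge;
\item \define{prune} a vertex $v$ that meets only one half-edge, replacing it and its edge by a leg decorated by $e^{\gamma(v)}$ times the product of the decorations at $v$;
\item cut a nonseparating edge, and decorate the two new legs by the diagonal class.
\end{enumerate}
Loop order gives an increasing filtration of $\Kk$. We write $\Kk_h$ for its graded pieces, so that $\Kk_0$ is a subcomplex. A \define{cocycle} is an $\Ss$-equivariant chain map to $V[-1]$.
\end{definition}

\begin{lemma}\label{l.cocycle}
A cocycle $\delta$ on $\Kk_0$ gives a homomorphism $\h^{\mathrm{di}}\Frob\to\Hdg$ which modulo $V$ is the usual action on $H$. An extension of $\delta$ to $\Kk$ gives such a homomorphism from $\h^{\mathrm{pr}}\Frob$, with an equivalent underlying commutative algebra.
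\end{lemma}

\begin{proof}
Since $V\cdot V=0$, the condition that $m_0+\delta$ be a homomorphism out of $\h\Mm$ is linear in $\delta$. It reads $\delta\partial=0$. Indeed, a separating cut contributes only when $m_0$ is applied to a side with no edges, and this is move (2).

A modular operad has an underlying properad, obtained by dividing the legs into inputs and outputs. For $\Mm$ this is $\Frob$. For $\Hdg((h,r))$ it maps to the properad $\Hdg$ by Poincar\'e duality, $H^\vee\cong H\otimes L^{-1}$. Since $\h^{\mathrm{pr}}\Frob$ is cofibrant, its map to $\Frob$ lifts to the properad underlying $\h\Mm$, and we compose with $m_0+\delta$. The same argument in loop order $0$ gives the dioperadic statement. In twist $0$ either lift is an equivalence between resolutions of the commutative operad.
\end{proof}

\section{Connectivity of $\Kk$}\label{s.graphs}

Cocycles are supported in degree $1$, so the obstructions to extending them are functionals on the groups $H^0(\Kk_h)$. The differential of $\Kk_h$ contracts edges and prunes vertices of label $0$.

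Call a \define{branch} either a decorated leg or a rooted tree with decorated legs. The tree includes its root edge, and its vertices have label $0$ and valence at least $3$. Let $R$ be spanned by the nonempty collections of branches, thought of as attached to a common base vertex. It is a nonunital commutative dg algebra under union, with differential given by contraction and pruning. This is the cobar-bar resolution of the nonunital algebra $H$, so the natural map $R\to H$ is a quasiisomorphism \cite[Section~11.3]{LV}. We write $R_+=k\oplus R$.

\begin{proposition}\label{p.high}
If $h\geq2$, then $H^i(\Kk_h)=0$ for $i<(2n-3)(h-1)$.
\end{proposition}

\begin{proof}
Given a stable graph of loop order $h$, delete its legs, repeatedly delete univalent vertices of label $0$, and then erase bivalent vertices of label $0$. The resulting \define{core} $\Gamma$ is stable without legs, so it has at most $3h-3$ edges. To recover the graph, subdivide the edges of $\Gamma$ and attach branches, at least one at each new vertex.

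Filter $\Kk_h$ by the number of edges of the core. This is a finite filtration. In the associated graded complex, the summand for $\Gamma$ is a twist and shift of
$$K_\Gamma=\bigotimes_{\text{vertices}}R_+\ \otimes\ \bigotimes_{\text{edges}}\ \bigoplus_{j\geq0}(R[1])^{\otimes j},$$
taken modulo the finite group $\operatorname{Aut}\Gamma$. By \eqref{e.degree}, the shift raises degrees by at least $(2n-3)(h-1)$. So it suffices to show that $K_\Gamma$ has no cohomology in negative degrees.

Contracting a segment of a subdivided edge multiplies two neighboring factors. Thus $K_\Gamma$ is the normalized bar complex computing, for $B=R_+$, the derived tensor product
$$B\otimes\Gamma=\Bigl(\bigotimes_{\text{vertices}}B\Bigr)\otimes^{\mathbb L}_{\bigotimes_{\text{edges}}(B\otimes B)}\Bigl(\bigotimes_{\text{edges}}B\Bigr).$$
Because $H$ has a unit, $R_+\simeq k\times H$. Decompose by the idempotents at the vertices. Each edge forces the idempotents at its ends to agree, and $\Gamma$ is connected, so $K_\Gamma\simeq k\times(H\otimes\Gamma)$. Finally $H^0=k$, so the normalized bar complex for $H\otimes\Gamma$ is built from $H$ and $H^{>0}[1]$. Both lie in nonnegative degrees.
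\end{proof}

In loop order one the obstruction group can be nonzero when $H^1(X)\neq0$. To describe it, consider the Hochschild complex $\bigoplus_{j\geq1}R^{\otimes j}[j-1]$. By commutativity it is the direct sum of $R$ and the subcomplex $Z$ where $j\geq2$.

\begin{proposition}\label{p.one}
Attaching the $j$ tensor factors to the vertices of a $j$-gon defines a chain map $Z[1]\to\Kk_1$ which is surjective on $H^0$.
\end{proposition}

\begin{proof}
A graph of loop order one has either a vertex of label $1$ or a unique cycle. Those with a vertex of label $1$ or a cycle of length $1$ span the cone of the identity of $R$, which is acyclic. The others span a complementary subcomplex, since the two contractions of a bigon cancel. This subcomplex is the $j\geq2$ part of Connes' cyclic complex of $R$, shifted by $[1]$ and taken modulo reflection.

It therefore suffices to see that Hochschild homology surjects onto cyclic homology in cohomological degree $1$. We may replace $R$ by $H$, which is graded by weight and equals $k$ in weight $0$. In positive weight Connes' periodicity operator vanishes \cite[Section~4.1]{Lod}, so the map is onto. In weight $0$ there are no chains of positive degree.
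\end{proof}

The next lemma is the geometric input that will kill the one-loop obstruction. A module $M$ over an algebra $B$, if dualizable as an object, has a \define{character} $\HH(B)\to\HH(\End M)\simeq\one$, where $\HH$ denotes Hochschild chains. These lie in the ind-completion of $\Cc$.

\begin{lemma}\label{l.lef}
Let $A=\C(X)$. The character of $A$ as a module over itself factors through the multiplication map $\HH(A)\to A$.
\end{lemma}

\begin{proof}
Put $A^e=A\otimes A=\C(X\times X)$. Maps from $\HH(A)=A\otimes_{A^e}A$ to $\one$ are the same as $A^e$-linear maps $A\to A^\vee$. The character corresponds to $\rho^\vee\rho$, where $\rho:A\to\End A$ is the action and $\End A$ is identified with its dual by the trace. Poincar\'e duality identifies $A^\vee$ with $A\otimes L^{-1}$ as an $A$-module. After twisting by $L$, our composite takes the form
$$A\otimes L\longrightarrow A^e\longrightarrow A.$$
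Each arrow is determined up to a scalar by being $A^e$-linear. For the second, $\Hom_{A^e}(A^e,A)=\Hom(\one,A)=k$. For the first, $A^e\simeq(A^e)^\vee\otimes L^2$ gives $\Hom_{A^e}(A\otimes L,A^e)=\Hom(A,L)=k$.

Let $i:X\to X\times X$ be the diagonal. Taking global sections of
$$i_*i^!\one\longrightarrow\one\longrightarrow i_*\one$$
gives two nonzero $A^e$-linear maps of the same form, since $i^!\one=L$. As $i_*$ is fully faithful, their composite comes from a map $i^!\one\to\one$ on $X$. Hence $\rho^\vee\rho$ is obtained from an $A$-linear map by restriction along $A^e\to A$. The corresponding functional on $A\otimes_{A^e}A$ then factors through $A\otimes_AA=A$.
\end{proof}

\section{Rigidity of surface braids}\label{s.braids}

Fix a closed oriented surface of genus $g\geq2$. Let $H_1$ be its first homology, with intersection form $\langle\,,\rangle$ and symplectic basis $a_s,b_s$. The graded Lie algebra $\ft_r$ has generators $x^i$ of degree $1$, linear in $x\in H_1$, and $t_{ij}=t_{ji}$ of degree $2$, where $1\leq i\neq j\leq r$. The relations are
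$$[x^i,y^j]=\langle x,y\rangle\,t_{ij},\qquad \sum_s[a_s^i,b_s^i]=-\sum_{j\neq i}t_{ij},\qquad [x^l,t_{ij}]=0\quad(l\neq i,j).$$
They imply $[x^i+x^j,t_{ij}]=0$ and $[t_{il}+t_{jl},t_{ij}]=0$. This is the graded Lie algebra of the pure braid group on $r$ strands, with $t_{ij}$ the loop of one point around another \cite{Bez,Hain}.

Let $F_i$ be the kernel of the map $\ft_r\to\ft_{r-1}$ that forgets strand $i$. It is the graded Lie algebra of the surface with $r-1$ punctures: it is generated by the $x^i$ and $t_{ij}$ subject only to the middle relation \cite{Bez,Hain}. In particular $F_i$ is free when $r\geq2$. We will often use that commuting elements of a free Lie algebra are linearly dependent.

In $\ft_2$, write $t=t_{12}$, and let $\fd$ be the subalgebra generated by $t$ and all $x^1+x^2$.

\begin{lemma}\label{l.two}
Let $D$ be a derivation of $\ft_2$ of degree $w\geq3$ that preserves $F_1$ and $F_2$.
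\begin{enumerate}
\item If $D$ vanishes on $\fd$, then $D=0$.
\item If $Dt=0$ and $D$ is inner on $\ft_2/F_1$, then $D=\ad\alpha$ for some $\alpha\in\fd$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with two facts about the enveloping algebra $U=T(H_1)/(\sum_s[a_s,b_s])$ of $\ft_1$. The words not containing $a_gb_g$ form a basis. As $g\geq2$, multiplying on either side by $a=a_1$ or $b=b_1$ takes basis words to basis words. So the centralizer of $a$ is $k[a]$ and that of $b$ is $k[b]$.

First, the only elements of $U^{\otimes m}$ killed by the diagonal adjoint action of $H_1$ are the scalars. Indeed, the component of highest degree in the first factor has first factor in $k[a]\cap k[b]=k$, and we induct on $m$.

Second, suppose that $x\mapsto c_x\in U$ is linear and homogeneous, and that $c_xy=xc_y$ for all $x,y\in H_1$. Then $c_x=\lambda x$ for a scalar $\lambda$. Indeed $c_a=\lambda a^j$ and $c_b=\lambda'b^j$, and the equation $\lambda a^jb=\lambda'ab^j$ forces $j=1$ or $\lambda=0$. Then $ac_y=\lambda ay$, and we cancel $a$.

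We now prove (1). Put $u_x=Dx^1=-Dx^2$. This lies in $N=F_1\cap F_2$, which is the ideal generated by $t$ in the free Lie algebra $F_1$. The Lie algebra $N$ is free, and its abelianization is the free $U$-module on $t$ \cite{Lab}. On this module $x^1$ acts by left multiplication by $x$, and $x^2$ by right multiplication by $-x$.

Suppose the $u_x$ are not all zero. Take the last term of the lower central series of $N$ that contains them all, say the $m$th, and regard them modulo the next term as Lie elements of $U^{\otimes m}$. Write $\nabla:U\to U^{\otimes m}$ for the iterated coproduct. Applying $D$ to $[x^1,y^2]=\langle x,y\rangle t$ gives
\begin{equation}\label{e.bimod}
u_x\,\nabla(y)=\nabla(x)\,u_y.
\end{equation}
Identify $U^{\otimes(m-1)}\otimes U$ with $U^{\otimes m}$ by $v\otimes c\mapsto(v\otimes1)\nabla(c)$. Right multiplication by $\nabla(y)$ then sends $v\otimes c$ to $v\otimes cy$, and left multiplication by $\nabla(x)$ sends it to $[x,v]\otimes c+v\otimes xc$.

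Apply the second fact to the terms of \eqref{e.bimod} of highest degree in the last factor. It shows that $u_x=v\otimes x+v_x\otimes1$. The terms of degree one in the last factor now give
$$(v_x-[x,v])\otimes y=v_y\otimes x.$$
Taking $x$ and $y$ independent, we find $v_y=0$ and $[x,v]=0$. By the first fact $v$ is a scalar, so $u_x$ is a multiple of $\nabla(x)$. This tensor is symmetric, and a nonzero Lie element of length $m\geq2$ is not. Hence $m=1$ and $u_x$ has degree $3$. This contradicts $w\geq3$.

For (2), note that $\ft_2=F_1+\fd$, that $\fd$ commutes with $t$, and that the centralizer of $t$ in $F_1$ is $kt$. So $\fd$ is the centralizer of $t$, and $D$ preserves it. After subtracting $\ad\alpha$ for some $\alpha\in\fd$, we have $D(\fd)\subseteq\fd\cap F_1=kt$. For degree reasons $D$ then vanishes on $\fd$, and (1) applies.
\end{proof}

\begin{proposition}\label{p.three}
Let $D$ be a derivation of $\ft_3$ of degree $w\geq3$ that preserves each $F_i$ and is inner on $\ft_3/(F_1+F_2)$. Suppose that $Dt_{13}=0$ and $Dt_{23}=[f,t_{23}]$, where $f$ is a Lie polynomial in $t_{13}$ and $t_{23}$. Then $Dt_{23}=0$.
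\end{proposition}

\begin{proof}
In $\ft_3/F_1\cong\ft_2$ the element $f$ becomes a multiple of $t_{23}$, so Lemma~\ref{l.two}(2) applies there. The resulting $\alpha$ lifts to the subalgebra generated by the $x^1+x^2+x^3$ and by $t_{12}+t_{13}+t_{23}$. This subalgebra commutes with $t_{13}$ and $t_{23}$. So, without changing $Dt_{13}$ or $Dt_{23}$, we may assume that $D$ takes values in $F_1$.

The elements $x^2$ and $x^1+x^3$ commute with $t_{13}$, hence so do their images under $D$. These images lie in the free Lie algebra $F_1$ and have degree at least $4$, so they vanish. Lemma~\ref{l.two}(1) now applies to $\ft_3/F_2$, and shows that $D$ takes values in $F_2$. Finally, $[x^2,x^3]=0$, so $Dx^3$ commutes with $x^2$ in the free Lie algebra $F_2$, and it too vanishes for degree reasons. Thus $D=0$.
\end{proof}

\section{Which varieties admit homomorphisms $\h\Frob\to\Hdg$}\label{s.main}

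\begin{theorem}\label{t.di}
For every connected smooth projective complex variety $X$, Poincar\'e duality has a dioperadic lift to $\C(X)$.
\end{theorem}

\begin{proof}
Present $\C(X)$ as a $C_\infty$-algebra structure on $H\otimes E$. By Lemma~\ref{l.pure}, this is the cup product plus an $\Ss$-equivariant Harrison cocycle with values in $H\otimes V$, whose components have at least two inputs. Cohomologous cocycles give equivalent algebras.

For a unital graded commutative algebra $H$, the map from cyclic Harrison cohomology to Harrison cohomology with coefficients in $H^\vee$ is onto for classes with at least two inputs \cite[Section~3.2]{HL}. Representations of $\Ss$ are semisimple, so we may choose our cocycle to be cyclic as well as equivariant. We obtain an action of the cyclic operad $C_\infty$. The loop order $0$ part of $\h\Mm$ is a cofibrant resolution of the cyclic commutative operad, so it maps to $C_\infty$ by a quasiisomorphism. This gives a cocycle on $\Kk_0$, and Lemma~\ref{l.cocycle} finishes the proof.
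\end{proof}

\begin{theorem}\label{t.pr}
Let $X$ be a connected smooth projective complex variety which is not a curve of genus at least two. Then Poincar\'e duality has a properadic lift to $\C(X)$.
\end{theorem}

\begin{proof}
If $n\leq1$, we claim that $\C(X)$ is equivalent to the strict algebra $H\otimes E$, so that the strict Frobenius structure is a lift. This is clear for a point. For an elliptic curve, both are the free commutative algebra on $H^1(X)[-1]$. For $\PP^1$, the square of the generator is a map $L^2\to\one\oplus L$, which is null because $\Ext^{\geq2}=0$. So both algebras are obtained from the free algebra on $L$ by killing that square.

Assume that $n\geq2$, and let $\delta$ be the cocycle on $\Kk_0$ from Theorem~\ref{t.di}. By Lemma~\ref{l.cocycle} it suffices to extend $\delta$ to $\Kk$. By semisimplicity this is possible if $\delta$ kills the image of the connecting map $H^0(\Kk/\Kk_0)\to H^1(\Kk_0)$. Proposition~\ref{p.high} gives $H^0(\Kk_h)=0$ for all $h\geq2$, so $H^0(\Kk_1)$ surjects onto $H^0(\Kk/\Kk_0)$. By Proposition~\ref{p.one}, it remains to show that
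$$\delta(\partial z)=0\quad\text{for every cycle $z\in Z$ of degree $1$.}$$
Here $\partial z$ is the sum of all ways of cutting one edge of the polygon.

We identify this quantity with a character. Let $R_E$ be the cobar-bar construction of the homotopy commutative algebra $(H\otimes E,m_0+\delta)$. Explicitly, it is $R\otimes E$, with a differential that also uses $\delta$ to replace whole subtrees by legs. It is a strict nonunital commutative algebra equivalent to $A=\C(X)$.

For $r_1,\dots,r_j\in R_E$, form a path with $j$ vertices, attach $r_i$ at the $i$th vertex, and add one leg at each end. The value of $m_0+\delta$ on this tree is an endomorphism $\kappa(r_1|\cdots|r_j)$ of $M=H\otimes E$. Consider the equation saying that $m_0+\delta$ respects the differential on this tree. Contracting an edge of the path multiplies two of the $r_i$. Cutting one composes two values of $\kappa$. The other edges give the differential of $R_E$. So $\kappa$ makes $M$ an $A_\infty$-module over $R_E$. Modulo $V$ it is the strict module $H$.

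The cycle $1\in M$ gives a module map $R_E\to M$, which is a quasiisomorphism because it is one modulo $V$. Hence the character $\chi$ of $M$ is, up to homotopy, pulled back from the character of $A$ as a module over itself. The character of an $A_\infty$-module is given by
$$\chi(r_1\otimes\dots\otimes r_j)=\sum_{i\in\ZZ/j}\pm\str\kappa(r_i|r_{i+1}|\cdots|r_{i-1}),$$
with the Koszul signs for rotating $(R_E[1])^{\otimes j}$. This is exactly the sum over cuts of the polygon. Therefore $\delta(\partial z)=\pm\chi(z)$.

Let $Z_E$ be the $j\geq2$ part of the Hochschild complex of $R_E$. The multiplication map kills it, so by Lemma~\ref{l.lef} the restriction of $\chi$ to $Z_E$ is null. The $E$-module $Z_E$ is semifree, being filtered by the number of edges. So $\chi=sd$ on $Z_E$, for an equivariant $E$-linear map $s:Z_E\to E$ of degree $-1$. Modulo $V$, the map $s$ is supported on elements of $Z$ of weight $0$ and degree $1$. There are none, because weight $0$ forces every decoration to be a scalar. Thus $s$ takes values in $V[-1]$ and kills $V\cdot Z_E$. Since $z$ is a cycle modulo $V$, we conclude that $\chi(z)=s(dz)=0$.
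\end{proof}

We turn to curves, and treat the Galois case at the same time. For a variety $Y$ over a number field $K$, let $\C(Y)$ be its geometric \'etale cochains. This is a commutative algebra in the derived $\infty$-category of constructible $\QQ_\ell$-sheaves on $\operatorname{Spec}K$. In that setting we take the conclusion of Lemma~\ref{l.functor} as the definition of a properadic lift.

Let $P=\PP^1\smallsetminus\{0,1,\infty\}$. We identify it with the space of configurations in $\Conf_3(\Aa^1)$ whose first two points are $0$ and $1$.

\begin{lemma}\label{l.tripod}
Let $X$ be a curve with a rational point $x$. There is a map of commutative algebras $\C(\Conf_3X)\to\C(P)$ which, on underlying cochains, is induced by shrinking configurations into a small disk around $x$.
\end{lemma}

\begin{proof}
Let $j:\Conf_3X\to X^3$ be the inclusion. The stalk of $j_*\one$ at $(x,x,x)$ is a commutative algebra, and $\C(\Conf_3X)$ maps to it. An \'etale coordinate at $x$ identifies this stalk with the corresponding stalk for $\Aa^1$ at $(0,0,0)$. The map from $\C(\Conf_3\Aa^1)$ to the latter is an equivalence, since configurations in a disk and in the plane have the same cohomology. Invert this equivalence and restrict to $P$.
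\end{proof}

The Malcev Lie algebra of $P$ is the completed free Lie algebra $\ff$ on the loops $e_0,e_1$ around $0,1$. Its Hodge structure and Galois action are computed by the bar construction of $\C(P)$ \cite[Section~3]{DG}. We use the following theorem \cite{Del,DG,Sou}. In the Hodge case there is an element $\sigma\in\Uu(k)$, and in the Galois case with $\ell$ odd an element $\sigma\in\operatorname{Gal}(\bar K/K(\mu_{\ell^\infty}))$, whose outer action on $\ff$ is represented by
\begin{equation}\label{e.zeta}
\psi(e_0)=e_0,\qquad\psi(e_1)=\exp\bigl(\ad(f_3+f_4+\cdots)\bigr)(e_1),\qquad f_3\neq0.
\end{equation}
Here $f_i$ has word length $i$. The term $f_3$ records an extension of $k$ by $k(3)$. In Hodge theory its class is a nonzero rational multiple of $\zeta(3)\in\mathbb C/(2\pi i)^3k$, and in the Galois case of the Soul\'e class.

\begin{theorem}\label{t.no}
Let $X$ be a smooth projective complex curve of genus at least two. Then Poincar\'e duality has no properadic lift to $\C(X)$, with rational or with real coefficients. If $X$ is defined over a number field and $\ell$ is an odd prime, the same holds for its $\ell$-adic cochains with their Galois action.
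\end{theorem}

\begin{proof}
Suppose we have a functor $\Phi$ as in Lemma~\ref{l.functor}. It extends to an exact symmetric monoidal functor on bounded complexes of finite sums of objects of $\FF$. In the Galois case, enlarge $K$ so that $X$ has a rational point. Choose $\sigma$ as in \eqref{e.zeta}.

\emph{Weights.} The functor to underlying complexes lifts to a symmetric monoidal functor $\gr$ to weight-graded complexes. In the Hodge case this is $\gr^W$. In the Galois case, fix a Frobenius element at a place of good reduction not dividing $\ell$. Its eigenvalues on all objects considered below are Weil numbers, and we group its generalized eigenspaces by weight. In both cases $\sigma$ acts on the ungraded functor, and it acts trivially on $L$.

A commutative algebra $B$ with connected cohomology and with $H^1$ of positive weights has a Malcev Lie algebra $\fp(B)$, dual to the $1$-minimal model of $\gr B$. It is the completion of a graded Lie algebra, and $\sigma$ acts on it by an outer automorphism. Algebra maps induce graded homomorphisms which commute with $\sigma$ up to inner automorphisms. Tensor products go to products.

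The functor $\gr\Phi$ sends $\FF$ to complexes whose cohomology has weight equal to degree. Mapping complexes between such objects are concentrated in degree $0$. So $\gr\Phi$ is determined by its effect on cohomology: it is the functor defined by the strict Frobenius algebra $H$.

\emph{Configuration algebras.} Consider the exterior algebra on symbols $\omega_{ij}=\omega_{ji}$, for $1\leq i\neq j\leq r$, modulo the Arnold relations $\omega_{ij}\omega_{jl}+\omega_{jl}\omega_{li}+\omega_{li}\omega_{ij}=0$. A nonzero monomial is a forest, and the algebra is a direct sum $\bigoplus_\pi\Lambda_\pi$ according to the partition $\pi$ of $\{1,\dots,r\}$ into components. Regard each $\omega_{ij}$ as a copy of $L[1]$, and define complexes over $\FF$ by
$$G(r)=\bigoplus_\pi\Lambda_\pi\otimes A^{\otimes\pi},\qquad S(r)=\bigoplus_\pi\Lambda_\pi\otimes A.$$
Both are nonunital commutative dg algebras. The product multiplies monomials, and multiplies the copies of $A$ that end up in a common block. The differential deletes one $\omega_{ij}$. In $G(r)$ it applies $\Delta$ to the copy of $A$ whose block falls apart, and in $S(r)$ it applies $\mu\Delta$.

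For a unital Frobenius algebra, $G(r)$ is the dg algebra of \cite{Kriz,LS2}. The verification of its axioms uses only the Frobenius identities, so it is valid in the linearized category of $2$-dimensional cobordisms. It is then valid in $\FF$, which maps faithfully to that category.

There are algebra maps $A^{\otimes3}\to G(3)$ and $G(2)\otimes A\to G(3)$, the latter for each choice of a singleton. Multiplying all copies of $A$ gives an algebra map $G(3)\to S(3)$. The elements $\omega_{13}-\omega_{12}$ and $\omega_{23}-\omega_{12}$ are closed for the differential of $S(3)$, and the Arnold relation says that their product is zero. Hence
\begin{equation}\label{e.split}
S(3)\cong S(2)\otimes Q,\qquad Q=\one\oplus L[1]^{\oplus2},
\end{equation}
where $Q$ is a trivial square-zero extension.

Apply $\Phi$ to these algebras and maps. After $\gr$ they become the same constructions applied to $H$. In particular their cohomology rings are connected and unital, and the maps preserve units. We make them unital algebras, functorially, by adjoining a unit and then inverting the old one, which is an idempotent.

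For $A=H$, reading off generators from degree $1$ and relations from degree $2$ identifies $\fp(\Phi G(r))$ with the completion $\hat\ft_r$ \cite{Bez}. It identifies $\fp(\Phi Q)$ with $\ff$. The maps into $G(3)$ induce the standard projections, and \eqref{e.split} induces
$$\tau:\ff\to\hat\ft_3,\qquad e_0\mapsto t_{13},\quad e_1\mapsto t_{23}.$$
Since $\Phi Q$ is a trivial square-zero extension built from $L$, the element $\sigma$ acts trivially on it. So the action of $\sigma$ on $\fp(\Phi G(3))$ is represented by an automorphism $\sigma'$ of $\hat\ft_3$ with $\sigma'\tau=\tau$.

\emph{Comparison.} The Malcev Lie algebra of $\C(\Conf_3X)$ is also $\hat\ft_3$, with the same projections, and the map of Lemma~\ref{l.tripod} also induces $\tau$. So the geometric action of $\sigma$ is represented by an automorphism $\sigma''$ with $\sigma''\tau=\tau\psi$.

Both $\sigma'$ and $\sigma''$ preserve the ideals $F_i$. On each of the three quotients $\hat\ft_1$ they induce the same outer automorphism, namely the action of $\sigma$ on $\fp(\C(X))$. So $\theta=(\sigma')^{-1}\sigma''$ is inner on these quotients. It is therefore trivial on the abelianization of $\hat\ft_3$, and has a logarithm. Since $\theta\tau=\tau\psi$, we have $(\log\theta)\tau=\tau\log\psi$.

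Let $D$ be the degree-$6$ component of $\log\theta$. It preserves the $F_i$ and is inner on each quotient $\ft_1$. By \eqref{e.zeta},
$$Dt_{13}=0,\qquad Dt_{23}=[f_3(t_{13},t_{23}),t_{23}].$$
The elements $t_{13}$ and $t_{23}$ are linearly independent in the free Lie algebra $F_3$, so they freely generate a subalgebra. Thus $Dt_{23}\neq0$, contradicting Proposition~\ref{p.three}.
\end{proof}

A strict Frobenius algebra defines a functor on $\FF$. So a curve $X$ of genus at least two has no Poincar\'e duality model, in the sense of \cite{LS1}, in the category of mixed Hodge structures or of Galois representations. On the other hand, Theorem~\ref{t.pr} gives mixed Hodge properadic lifts for $X\times X$ and $X\times\PP^1$. We have not determined the first loop order at which the obstruction for $X$ appears. We also leave open whether Theorem~\ref{t.pr} holds for Galois representations, where $\Ext^2$ need not vanish.

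\begin{thebibliography}{DGMS}

\bibitem[Bei]{Bei} A.~Beilinson, \emph{Notes on absolute Hodge cohomology}, Contemp. Math. 55, Part I (1986).

\bibitem[Bez]{Bez} R.~Bezrukavnikov, \emph{Koszul DG-algebras arising from configuration spaces}, Geom. Funct. Anal. 4 (1994).

\bibitem[CW]{CW} R.~Campos and T.~Willwacher, \emph{A model for configuration spaces of points}, Algebr. Geom. Topol. 23 (2023).

\bibitem[CCM]{CCM} J.~Carlson, H.~Clemens and J.~Morgan, \emph{On the mixed Hodge structure associated to $\pi_3$ of a simply connected complex projective manifold}, Ann. Sci. \'Ec. Norm. Sup\'er. 14 (1981).

\bibitem[Del]{Del} P.~Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, in Galois groups over $\QQ$, Springer, 1989.

\bibitem[DG]{DG} P.~Deligne and A.~Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005).

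\bibitem[DGMS]{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975).

\bibitem[GK]{GK} E.~Getzler and M.~Kapranov, \emph{Modular operads}, Compositio Math. 110 (1998).

\bibitem[Hai]{Hain} R.~Hain, \emph{Infinitesimal presentations of the Torelli groups}, J. Amer. Math. Soc. 10 (1997).

\bibitem[HL]{HL} A.~Hamilton and A.~Lazarev, \emph{Symplectic $C_\infty$-algebras}, Mosc. Math. J. 8 (2008); arXiv:0707.3951.

\bibitem[Idr]{Id} N.~Idrissi, \emph{The Lambrechts--Stanley model of configuration spaces}, Invent. Math. 216 (2019).

\bibitem[IK]{IK} Y.~Ihara and M.~Kaneko, \emph{Pro-$l$ pure braid groups of Riemann surfaces and Galois representations}, Osaka J. Math. 29 (1992).

\bibitem[JF1]{JF} T.~Johnson-Freyd, \emph{$\mathrm{Chains}(\RR)$ does not admit a geometrically meaningful properadic homotopy Frobenius algebra structure}, arXiv preprint, 2013.

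\bibitem[JF2]{JF2} T.~Johnson-Freyd, \emph{Tree- versus graph-level quasilocal Poincar\'e duality on $S^1$}, arXiv:1412.4664.

\bibitem[Kri]{Kriz} I.~Kriz, \emph{On the rational homotopy type of configuration spaces}, Ann. of Math. 139 (1994).

\bibitem[Lab]{Lab} J.~Labute, \emph{Alg\`ebres de Lie et pro-$p$-groupes d\'efinis par une seule relation}, Invent. Math. 4 (1967).

\bibitem[LS1]{LS1} P.~Lambrechts and D.~Stanley, \emph{Poincar\'e duality and commutative differential graded algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem[LS2]{LS2} P.~Lambrechts and D.~Stanley, \emph{A remarkable DGmodule model for configuration spaces}, Algebr. Geom. Topol. 8 (2008).

\bibitem[Lod]{Lod} J.-L.~Loday, \emph{Cyclic homology}, second edition, Springer, 1998.

\bibitem[LV]{LV} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Springer, 2012.

\bibitem[Mag]{Mag} P.~Magalh\~aes, \emph{Mixed Hodge formality}, arXiv:2607.21176.

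\bibitem[MV]{MV} S.~Merkulov and B.~Vallette, \emph{Deformation theory of representations of prop(erad)s I, II}, J. Reine Angew. Math. 634 and 636 (2009).

\bibitem[NW1]{NW1} F.~Naef and T.~Willwacher, \emph{Homotopy Frobenius structures on the cohomology of a manifold}, arXiv:2606.28466.

\bibitem[NW2]{NW2} F.~Naef and T.~Willwacher, \emph{The Johnson homomorphism, embedding calculus and graph complexes}, arXiv:2602.09915.

\bibitem[Sou]{Sou} C.~Soul\'e, \emph{On higher $p$-adic regulators}, Lecture Notes in Math. 854, Springer, 1981.

\bibitem[Tak]{Tak} N.~Takao, \emph{Braid monodromies on proper curves and pro-$\ell$ Galois representations}, J. Inst. Math. Jussieu 11 (2012).

\bibitem[Tub]{Tub} S.~Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, arXiv:2309.11999.

\bibitem[TW]{TW} V.~Turchin and T.~Willwacher, \emph{Commutative hairy graphs and representations of $\mathrm{Out}(F_r)$}, J. Topol. 10 (2017).

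\bibitem[Val]{Val} B.~Vallette, \emph{A Koszul duality for props}, Trans. Amer. Math. Soc. 359 (2007).

\end{thebibliography}

\end{document}
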